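# The Limits of Dynamic Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether two-sided markets with arrivals and irreversible matches have an analogue of the deferred acceptance algorithm. The answer depends on the horizon. For any fixed number of periods, a nested version of deferred acceptance finds a dynamically stable matching in polynomial time, even with stochastic arrivals. Under the Exponential Time Hypothesis, its exponent is optimal up to a constant factor. When the horizon is part of the input, the problem is PSPACE-complete. With an infinite horizon, there is a market with finitely many types and periodic arrivals in which dynamically stable matchings exist but none is computable. Behind the negative results is an "anything goes" theorem: in eleven periods, who is matched can be an arbitrary function of who arrives. The negative results hold for every refinement of dynamic stability.

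## 1 Introduction

Static matching theory is useful for market design because it supplies an algorithm along with an existence theorem (Gale and Shapley, 1962). For markets in which agents arrive over time and matches are irreversible, Doval (2022) supplies the solution concept, *dynamic stability*, and the existence theorem. She also shows that the concept is necessary for agents to participate on time. She leaves open whether there is an algorithm for markets with three or more periods.

Any finite market can be solved by exhaustive search, so the substantive question is whether a clearinghouse can find these matchings efficiently. I give four results.

Theorem 1 provides an algorithm for every finite horizon $T$. It runs deferred acceptance with reservation values that start at infinity and fall whenever waiting turns out badly for an agent. On an input of length $L$ it takes time $L^{T+O(1)}$, which is polynomial when the number of periods is fixed.

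Theorem 2 shows that dynamic stability places no restriction on comparative statics. Take any function from sets of entrants to subsets of a designated group of agents. In some eleven-period market, the dynamically stable matching is unique for each set of entrants, and the function describes who in the group is matched. In a static market with strict preferences, by contrast, an entrant changes whether at most one other agent is matched.

Theorem 3 shows that the dependence on $T$ in Theorem 1 cannot be avoided. When $T$ is part of the input, it is PSPACE-complete to determine even the matches of the first period. For fixed $T$, the exponent must grow linearly in $T$ unless the Exponential Time Hypothesis fails.

Theorem 4 exhibits a market with finitely many types whose arrivals repeat every 42 periods. This market has dynamically stable matchings, but no algorithm generates one, however much time it takes. The result needs no complexity assumption.

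One might hope that a better theory of what agents expect when they wait would restore tractability. The negative results use very little about these expectations. They hold whenever agents expect that only acceptable pairs form today and that the same standard of stability applies tomorrow.

**Related literature.** The paper relates to three strands of literature. The first studies stability with irreversible matches. Doval (2022) introduces the model. Doval and Schenone (2024) give a general existence condition, propose a refinement, and discuss another due to Nicolò, Salmaso, and Saulle. The existence proofs start from each agent's worst conjecture, whose value under dynamic stability is NP-hard to compute even for a fixed horizon (Remark 1). To my knowledge, this strand contains neither a polynomial-time algorithm nor a lower bound.

The second strand studies matching with externalities. Truncating preferences at a conjectured payoff goes back to Sasaki and Toda (1996). Enlarging the conjectures with the outcomes they generate is due to Hafalir (2008), and Doval and Schenone (2024) extend it to dynamic markets. My algorithm uses both ideas. It differs in starting from no conjectures and adding one matching per round, which bounds the number of rounds.

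The third strand studies computation in markets. The closest paper is Kawase, Yamaguchi, and Yokoi (2018), who build logic gates to prove PSPACE-completeness for a game in which workers accept or reject offers one at a time, in a fixed order. Their protocol makes rejections final. Here there is no protocol: any two agents present can block, and agents who decide in the same period can hold pessimistic conjectures about each other. Their result does not address bounded or infinite horizons. Mayr and Subramanian (1992) relate static stable matching to circuits that cannot copy a signal, and copying is what my construction adds. Using queues as the counters of a machine has a precedent in Gamarnik and Katz (2009).

**Organization.** Section 2 describes the model and Section 3 defines the stability notions. Section 4 presents the algorithm, and Section 5 the negative results. Section 6 lists open questions. Proofs are in the appendices.

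## 2 Model

The model is that of Doval (2022), except that the horizon $T$ may be infinite. In each period $t\le T$, finitely many agents arrive on sides $A$ and $B$. When $T<\infty$, arrivals are described by a finite tree of histories with transition probabilities. The economy is *deterministic* if the tree is a path. When $T=\infty$, I consider only deterministic economies with finitely many types, where preferences depend on types alone.

Agent $k$ has a discount factor $\delta_k\in[0,1)$ and obtains utility $u_k(j)$ from matching with agent $j$ on the other side. Never matching yields $0$. A pair is *acceptable* if both members obtain nonnegative utility from it. An agent is *available* from arrival until they match.

A *state* $s$ consists of a history of arrivals through some period $t$ and the set of agents available in $t$. A *matching from* $s$ specifies disjoint pairs of available agents for the current history and for each later one. It induces a *continuation* from each state that can follow $s$. The payoff of an available agent $k$ from matching $m$ is

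$$U_k(m)=\mathbb E\big[\delta_k^{\tau-t}u_k(j)\big],$$

where $j$ is $k$'s partner under $m$ and $\tau$ is the period in which they match.

The input to an algorithm lists the tree, the probabilities, the discount factors, and the utilities. All numbers are rational, and $L$ denotes the length of the input.

**Example 1.** There are two periods, and everyone has discount factor $1/2$. Agents $a\in A$ and $b\in B$ arrive in period 1. Agents $a',z\in A$ and $g\in B$ arrive in period 2. Acceptable partners and their utilities are

$$a:\ g\,(4),\ b\,(1)\qquad a':\ b\,(1)\qquad z:\ g\,(1)\qquad b:\ a'\,(1),\ a\,(0.8)\qquad g:\ z\,(1),\ a\,(0.8).$$

If $a$ and $b$ do not match in period 1, the only stable matching in period 2 pairs $a'$ with $b$ and $z$ with $g$. This gives $0$ to $a$ and $1/2$ to $b$, so both prefer to match in period 1. If $z$ is removed from the economy, $a$ obtains $2$ by waiting for $g$ and declines $b$.

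## 3 Dynamic stability and weak stability

Let $\Sigma$ assign to each state $s$ a set of matchings from $s$. A matching *continues in* $\Sigma$ if its continuation from each next-period state $s'$ belongs to $\Sigma(s')$. This requirement is vacuous in period $T$.

**Definition 1.** A *weak conjecture* for agent $k$ at $s$ is a matching from $s$ that continues in $\Sigma$ and that, in the current period, leaves $k$ unmatched and forms only acceptable pairs. It is a *conjecture* if, in addition, no two agents matched in the current period strictly prefer each other to their partners.

**Definition 2.** The correspondence $\Sigma$ is *self-enforcing* if, for every state $s$, every $m\in\Sigma(s)$ satisfies:

- **(S1)** $m$ continues in $\Sigma$, and the pairs it forms at $s$ are acceptable.
- **(S2)** No available pair $(a,b)$ *blocks* $m$, that is, has $u_a(b)>U_a(m)$ and $u_b(a)>U_b(m)$.
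- **(S3)** Every available agent $k$ has a conjecture $\bar m$ with $U_k(m)\ge U_k(\bar m)$.

It is *weakly self-enforcing* if the same holds with weak conjectures in (S3).

Both properties are preserved under unions. Hence there is a largest self-enforcing correspondence $\mathcal D$ and a largest weakly self-enforcing correspondence $\mathcal W$, and $\mathcal D\subseteq\mathcal W$. Matchings in $\mathcal D$ are *dynamically stable*, and matchings in $\mathcal W$ are *weakly stable*. For finite $T$, backward induction shows that $\mathcal D(s)$ consists of all matchings satisfying (S1)–(S3) relative to $\mathcal D$, which is Doval's definition.

**Discussion.** The algorithm delivers dynamic stability, while the negative results assume only weak stability. The latter therefore apply to every refinement of dynamic stability.

They also apply to clearinghouses directly. Suppose that, after every history, a clearinghouse announces a matching for the rest of the economy and keeps to it while everyone participates. If an agent sits out a period, the clearinghouse forms some acceptable pairs among the others and makes a new announcement in the next period. Suppose the announcements have no unacceptable or blocking pairs, and sitting out never pays. Then the announcements form a weakly self-enforcing correspondence, so each of them is weakly stable.

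## 4 Nested deferred acceptance

Given *reservation values* $(r_k)$, call an available pair $(a,b)$ *admissible* if $u_a(b)>r_a$ and $u_b(a)>r_b$.

**Algorithm NDA$(s)$.** If $s$ is in period $T$, set all $r_k=0$ and return the outcome of deferred acceptance on the admissible pairs. Otherwise, set $r_k=+\infty$ for all available $k$ and repeat the following round.

1. Run deferred acceptance on the admissible pairs, with agents ranking partners by $u$ and ties broken arbitrarily. Call the outcome $\mu$.
2. For each state $s'$ that can follow when $\mu$ is formed, compute NDA$(s')$, which uses its own reservation values. Let $m$ consist of $\mu$ followed by these continuations.
3. For each available $k$ whom $\mu$ leaves unmatched, replace $r_k$ by $\min\{r_k,U_k(m)\}$.
4. If no new pair has become admissible, return $m$.

**Theorem 1.** *Let $T<\infty$. From every state, NDA returns a dynamically stable matching. In an economy with $H$ histories and $p$ acceptable pairs, it runs deferred acceptance at most $H(p+1)^{T-1}$ times. It uses time $L^{T+O(1)}$ and space $L^{O(1)}$.*

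The proof is in Appendix A. It rests on the fact that an agent's reservation value need not be their worst conjectured payoff. It suffices that it is the payoff from *some* conjecture, which deters waiting, and that the agent receives at least this much, which deters blocking. Step 3 maintains both properties, and every round but the last adds an admissible pair.

**Example 1 (continued).** In the first round nobody matches in period 1. Step 3 sets $r_a=0$ and $r_b=1/2$, so $(a,b)$ becomes admissible. The second round matches them and the algorithm stops. Without $z$, the first round sets $r_a=2$, and the algorithm stops with $a$ waiting.

## 5 The limits of dynamic stability

### 5.1 Anything goes

In Example 1, the presence of $z$ determines whether $a$ waits. Since $z$ takes only one partner, it may seem that $z$ can deter only one agent. I show that a single agent can deter any number of others, and can do so while remaining unmatched.

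A *waiting game* has finitely many players and finitely many exogenous *inputs*, each either on or off. Each player moves at one of the dates $1,\dots,d$ and either *waits* or *leaves*. A player who waits, or an input that is on, is *active*. Each player has a set of *rivals* among the inputs and the players, and rivals may move at any date. Waiting is better than leaving if no rival is active, and worse otherwise.

**Proposition 1.** *Fix $\delta\in(0,1)$ and a waiting game with $d$ dates. There is a deterministic economy with common discount factor $\delta$, $2d+5$ periods, eleven agents per player, and one agent per active input, with the following property. Each player $i$ is represented by an agent $a_i$ who either matches on arrival or waits. Whichever of these agents wait, in every weakly stable continuation a waiting $a_i$ does strictly better than by matching on arrival if no rival of $i$ is active, and strictly worse otherwise.*

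The construction, in Appendix B, addresses two difficulties. First, a pair that declines to match today could match tomorrow, so decisions need not be final. I make them final as in Example 1, where $a'$ arrives and takes $b$ away.

Second, a rival must deter many agents at once. To achieve this, $a_i$ can obtain their favorite partner only if a later agent, an *inspector*, also waits. An active rival would make the inspector's wait fail, so the inspector leaves. The rival's threat is thus never carried out, and it can be used against everyone.

A player whose rivals are all inputs or earlier players waits exactly when none of them is active. Such a player is a NOR gate, and NOR gates compute every Boolean function.

**Theorem 2.** *Fix $\delta\in(0,1)$ and any function $F:\{0,1\}^n\to\{0,1\}^{n'}$. There is a deterministic eleven-period economy with common discount factor $\delta$, strict rankings, optional entrants $z_1,\dots,z_n$, and agents $y_1,\dots,y_{n'}$ with the following property. For each $\xi\in\{0,1\}^n$, if the entrants who arrive are the $z_i$ with $\xi_i=1$, then there is exactly one weakly stable matching. It is dynamically stable, and it matches $y_j$ if and only if $F_j(\xi)=1$.*

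### 5.2 Long horizons

The Exponential Time Hypothesis (Impagliazzo and Paturi, 2001) states that, for some $\gamma>0$, 3-SAT on $v$ variables cannot be solved in time $O(2^{\gamma v})$.

**Theorem 3.** *Fix a rational $\delta\in(0,1)$. Consider finite deterministic economies with common discount factor $\delta$, strict rankings, and a unique weakly stable matching.*

1. *Deciding whether a given pair forms in period 1 of that matching is PSPACE-complete.*
2. *For every $\varepsilon>0$, unless $\mathrm P=\mathrm{PSPACE}$, no polynomial-time algorithm always predicts the partners of at least a fraction $\frac12+\varepsilon$ of the agents.*
3. *Under the Exponential Time Hypothesis, there is $c>0$ such that, for every sufficiently large fixed $T$, no algorithm finds that matching in time $O(L^{cT})$.*

Because the matching is unique in these economies, a designer cannot avoid the difficulty by selecting a convenient stable outcome.

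The proof, in Appendix C, makes the agents of a single date solve many subproblems at once. By leaving, an agent asserts the answer to one subproblem. A false assertion is supported by no conjecture, so it violates (S3). An unanswered subproblem creates a blocking pair, so it violates (S2). Every two periods, stability therefore evaluates a quantifier over a domain whose size can be a fixed power of $L$.

### 5.3 The infinite horizon

A matching is *computable* if some algorithm, given $t$, lists the pairs formed in period $t$.

**Theorem 4.** *For every rational $\delta\in(0,1)$, there is a deterministic infinite-horizon economy with common discount factor $\delta$, finitely many types, rational utilities, and arrivals that repeat every 42 periods, such that dynamically stable matchings exist and no weakly stable matching is computable.*

In this economy, queues of identical agents store the counters of a machine. For each $e$, one agent's decision to wait depends on a sequence of events that would run program $e$ on input $e$. These events never occur, but stability requires the decision to reflect their outcome whenever the program halts. A diagonal argument shows that no algorithm makes all of these decisions correctly.

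Discounting does not help. Each agent's decision depends only on events in the next 27 periods, but those events depend on the decisions of later agents, who look further ahead in turn. The proof is in Appendix D.

## 6 Further directions

The negative results concern the worst case. It remains to find natural restrictions on preferences or market thickness under which long horizons are tractable, and to determine whether lotteries or transfers help. I have not optimized the constants 11 and 42 or the constant $c$ in Theorem 3. In particular, I do not know whether Theorem 4 holds when the same cohort arrives in every period.

## References

Doval, L. (2022): "Dynamically Stable Matching," *Theoretical Economics*, 17, 687–724. The open question is in Section 6 of arXiv:1906.11391.

Doval, L. and P. Schenone (2024): "Consistent Conjectures in Dynamic Matching Markets," arXiv:2407.04857.

Gale, D. and L. S. Shapley (1962): "College Admissions and the Stability of Marriage," *American Mathematical Monthly*, 69, 9–15.

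Gamarnik, D. and D. Katz (2009): "On Deciding Stability of Multiclass Queueing Networks under Buffer Priority Scheduling Policies," *Annals of Applied Probability*, 19; arXiv:0708.1034.

Hafalir, I. E. (2008): "Stability of Marriage with Externalities," *International Journal of Game Theory*, 37, 353–369.

Impagliazzo, R. and R. Paturi (2001): "On the Complexity of $k$-SAT," *Journal of Computer and System Sciences*, 62, 367–375.

Kawase, Y., Y. Yamaguchi, and Y. Yokoi (2018): "Subgame Perfect Equilibria of Sequential Matching Games," arXiv:1804.10353.

Mayr, E. W. and A. Subramanian (1992): "The Complexity of Circuit Value and Network Stability," *Journal of Computer and System Sciences*, 44, 302–323.

Minsky, M. (1967): *Computation: Finite and Infinite Machines*, Prentice-Hall.

Sasaki, H. and M. Toda (1996): "Two-Sided Matching Problems with Externalities," *Journal of Economic Theory*, 70, 93–108.

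Stockmeyer, L. J. and A. R. Meyer (1973): "Word Problems Requiring Exponential Time," *Proceedings of the Fifth ACM Symposium on Theory of Computing*, 1–9.

## Appendix A: Proof of Theorem 1

I use the result of Gale and Shapley (1962) that deferred acceptance returns, in polynomial time, a set of disjoint admissible pairs such that no admissible pair consists of two agents who are each unmatched or strictly prefer the other to their partner.

The proof is by backward induction on the period of $s$. In period $T$, the output is statically stable and gives nonnegative payoffs, so it satisfies (S1)–(S3). Now let $s$ be in period $t<T$, and suppose that all calls in period $t+1$ return dynamically stable matchings. These give nonnegative payoffs, so reservation values at $s$ are always nonnegative.

*In every round, $m$ is a conjecture for each agent whom $\mu$ leaves unmatched.* By the inductive hypothesis, $m$ continues in $\mathcal D$. The pairs in $\mu$ are admissible and hence acceptable. Suppose two agents $a,b$ matched by $\mu$ strictly prefer each other to their partners. Then $u_a(b)>u_a(\mu(a))>r_a$ and likewise $u_b(a)>r_b$. So $(a,b)$ is admissible, which contradicts the property of deferred acceptance.

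It follows that every finite $r_k$ is $k$'s payoff from some conjecture for $k$.

*The returned matching $m$ is dynamically stable.* Condition (S1) was just verified. For (S3), an agent unmatched by $\mu$ can use $m$ itself as a conjecture. An agent $k$ matched by $\mu$ has $U_k(m)>r_k$, so $r_k$ is finite and is the payoff from a conjecture.

For (S2), note that after Step 3 of the last round, $U_k(m)\ge r_k$ for every available $k$. A blocking pair is therefore admissible after that step. By Step 4, it was already admissible in Step 1. Each of its members is unmatched by $\mu$ or strictly prefers the other to their partner, again a contradiction.

*Resources.* Reservation values only fall, so the admissible set grows in every round but the last. A call thus has at most $p+1$ rounds, and each round makes one call per successor history. Deferred acceptance is therefore run at most $(p+1)^t$ times at a history of length $t<T$, and at most $(p+1)^{T-1}$ times at a history of length $T$.

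Every payoff is a sum of at most $H$ products of $O(T)$ input numbers, so it has polynomial length. The recursion has depth $T$, and each level stores one matching and one vector of reservation values. Since $H,p,T\le L$, the bounds follow. ∎

## Appendix B: Proof of Proposition 1

### B.1 Switches

Throughout, the discount factor is $\delta$. Each agent has a list of partners, listing is mutual, and unlisted partners yield utility $-1$.

A *switch* opening in period $t$ has three agents:

- a *chooser* $x\in A$, who arrives in $t$;
- a *suitor* $x^\circ\in B$, who arrives in $t$ and has the list $x'\succ x$;
- a *stand-in* $x'\in A$, who arrives in $t+1$ and ranks $x^\circ$ first.

The chooser ranks first a later arrival, their *prize*, which gives them utility $K$, and ranks $x^\circ$ second. Apart from a chooser's utility for their prize, the utilities along every list start at $1$, strictly decrease, and exceed $\delta$. I require:

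- **(K1)** When $x$ arrives, matching with the prize on its arrival is worth more than $1$ to $x$.
- **(K2)** In each period up to and including the prize's arrival, any later match with someone other than the prize is worth at most $\delta$ to $x$.

In the finite economies below, $K=\delta^{-T}$ ensures both. For an agent who is not a chooser, any later match is worth at most $\delta$.

A chooser *leaves* if they match with their suitor on arrival, and *waits* otherwise. A waiting chooser *wins* if they match with their prize, and *loses* otherwise.

**Lemma 1.** *Let $m$ be weakly stable from a state in period $t$.*

*(a) An acceptable pair available in $t$ is not formed after $t$.*

*(b) Suppose that each available chooser either has no acceptable partner available or has their prize arriving in $t$. Then the pairs formed in $t$ are a statically stable matching of the available agents.*

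*Proof.* A pair as in (a) would block, because both members discount positive utilities. For (b), consider an agent who has an acceptable partner available and is unmatched in $t$. By (a) and (K2), their payoff is at most $\delta$, which is less than any acceptable partner gives. A static blocking pair would therefore violate (S2). ∎

Call a state in period $t$ a *switching state* if the only side-$B$ agents available in $t$ or arriving in $t+1$ are the suitors of switches opening in $t$, and each such suitor $x^\circ$ has no acceptable partner in these two periods other than $x$ and $x'$.

**Lemma 2.** *Consider a switching state in period $t$.*

*(a) In any weakly stable matching or weak conjecture, the pairs formed in $t$ and $t+1$ are $(x,x^\circ)$ for the choosers who leave and $(x',x^\circ)$ for those who wait. Thus exactly one of $x,x'$, and no side-$B$ agent, is carried into $t+2$.*

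*(b) In a weakly stable matching, every period-$t$ chooser who waits wins.*

*(c) Suppose that, whatever the other period-$t$ choosers do, a waiting $x$ wins in every weakly stable continuation. Then $x$ waits in every weakly stable matching.*

*Proof.* (a) The only acceptable pairs in period $t$ are the pairs $(x,x^\circ)$. If $x$ waits, then in $t+1$ both $x^\circ$ and $x'$ strictly prefer each other to every other outcome, so they match by (S2).

(b) If $x$ waits, then $x^\circ$ obtains $\delta<u_{x^\circ}(x)$. By (S2), $x$ obtains at least $1$. By (K2), $x$ wins.

(c) By (a), $x$ wins under every weak conjecture for $x$. By Lemma 1(a) and (K1), this is worth more than $1$. Leaving would violate (S3). ∎

### B.2 The economy

Let $T=2d+5$. For each player $i$ there are three switches and two further agents:

- The *leader* $a_i$ is the chooser of a switch opening in period $2\ell-1$, where $\ell$ is the date at which $i$ moves.
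- The *follower* $c_i$ is the chooser of a switch opening in period $2d+1$.
- The *inspector* $h_i$ is the chooser of a switch opening in period $2d+3$.
- Agents $g_i,f_i\in B$ arrive in period $T$.

The prize of $a_i$ is $g_i$. The prize of both $c_i$ and $h_i$ is $f_i$.

The *signal* of player $j$ is the stand-in $c_j'$. The signal of an input is a side-$A$ agent who has arrived by period $T$ if and only if the input is on. Apart from the pairs within switches, the lists are:

| Agent | List |
|---|---|
| $a_i$ | $g_i\succ f_i$ |
| $c_i$ | $f_i$ |
| $h_i$ | $f_i$ |
| $h_i'$ | $g_i$ |
| signal of $j$ | all $g_i$ such that $j$ is a rival of $i$, in any order |
| $g_i$ | $h_i'\succ$ the signals of $i$'s rivals, in any order $\succ a_i$ |
| $f_i$ | $a_i\succ c_i\succ h_i$ |

By Lemma 2(a), the states in periods $1,3,\dots,2d+3$ are switching states, whichever choosers wait. By Lemma 1(b), the pairs formed in period $T$ are statically stable.

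**Lemma 3.** *Fix arbitrary choices of the leaders, and consider a weakly stable matching from the resulting state in period $2d+1$.*

*(a) Follower $c_i$ waits if and only if $a_i$ left.*

*(b) A waiting leader $a_i$ wins if and only if no rival of $i$ is active.*

*(c) The matching through period $T$ is determined by the inputs and the leaders' choices. The agents still unmatched after period $T$ are the input signals, the $a_i'$ such that $a_i$ left, and the $c_i'$ such that $a_i$ waited.*

*Proof. Step 1: an inspector who leaves.* If $h_i$ left, then $h_i'$ is available in period $T$. Agents $h_i'$ and $g_i$ are each other's best available partners, so they match. Consequently $f_i$ matches with $a_i$ if $a_i$ is available, and otherwise with $c_i$ if $c_i$ is available.

*Step 2: followers.* Fix arbitrary choices of the followers in which $c_i$ waits, and any weakly stable continuation. Inspector $h_i$ cannot win, because $(c_i,f_i)$ would block. By Lemma 2(b), $h_i$ leaves. By Step 1, $c_i$ wins if and only if $a_i$ left. This holds whatever the other followers do, so Lemma 2(b) and (c) give part (a).

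Thus exactly one of $a_i,c_i$ is available in period $T$. Moreover, the signal of $j$ is available in period $T$ if and only if $j$ is active.

*Step 3: no signal is matched in period $T$.* If $h_i$ leaves, $g_i$ matches with $h_i'$. If $h_i$ waits, then $h_i$ matches with $f_i$ by Lemma 2(b). In that case $c_i$ is not available, so $a_i$ is. Since $(a_i,f_i)$ does not block, $a_i$ matches with $g_i$. Hence no $g_i$ matches with a signal.

*Step 4: leaders.* Suppose $a_i$ waited and some rival of $i$ is active. That rival's signal is available and, by Step 3, remains unmatched. If $h_i$ waited, $g_i$ would match with $a_i$ and would block with the signal. So $h_i$ leaves, and $a_i$ loses by Step 1.

Suppose instead that $a_i$ waited and no rival is active. If $h_i$ waits, then whatever the other inspectors do, $a_i$ is the only acceptable partner available to $g_i$, and they match. Since $c_i$ has left, $h_i$ then matches with $f_i$. By Lemma 2(c), $h_i$ waits, and $a_i$ wins. This proves (b).

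For (c), the steps above show that the pairs involving the agents of player $i$ are:

| Case | Pairs | Unmatched |
|---|---|---|
| $a_i$ leaves | $a_ia_i^\circ,\ c_i'c_i^\circ,\ h_ih_i^\circ,\ h_i'g_i,\ c_if_i$ | $a_i'$ |
| $a_i$ wins | $a_i'a_i^\circ,\ c_ic_i^\circ,\ h_i'h_i^\circ,\ a_ig_i,\ h_if_i$ | $c_i'$ |
| $a_i$ loses | $a_i'a_i^\circ,\ c_ic_i^\circ,\ h_ih_i^\circ,\ h_i'g_i,\ a_if_i$ | $c_i'$ |

This proves the lemma. ∎

Proposition 1 follows from Lemma 3(b), (K1), and (K2). The proof never uses how $g_i$ ranks signals among themselves. It therefore also applies when an input is represented by several identical agents and is on when at least one is available.

## Appendix C: Proofs of Theorems 2 and 3

Identify players with their leaders. By Lemmas 2 and 3, a weakly stable matching from any date, after arbitrary earlier choices, obeys two rules:

- **(R1)** A player who waits has no active rival.
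- **(R2)** A player waits if, upon waiting, they have no active rival for all choices of the other players of the same date and all weakly stable continuations.

A *gate* is a player whose rivals are all inputs or players of earlier dates. By (R1) and (R2), a gate waits if and only if no rival is active.

A circuit of AND, OR, and NOT gates with unbounded fan-in can be rewritten with NOR gates, multiplying its size and depth by a constant. Placing its layers at successive dates gives a gate that waits exactly when the circuit's output is $1$. If this gate is the only rival of an earlier player, then that player, upon waiting, loses exactly when the output is $1$.

### C.1 Proof of Theorem 2

The inputs are $z_1,\dots,z_n$, and all players are gates.

- At date 1, player $\bar z_i$ has the single rival $z_i$.
- At date 2, there is a player for each $\eta\in\{0,1\}^n$, with rivals $\{z_i:\eta_i=0\}\cup\{\bar z_i:\eta_i=1\}$. This player waits if and only if $\eta=\xi$.
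- At date 3, the rivals of the *output* player $o_j$ are the players $\eta$ with $F_j(\eta)=0$. So $o_j$ waits if and only if $F_j(\xi)=1$.

Here $T=2\cdot3+5=11$. All leaders' choices are determined, so by Lemma 3(c) there is at most one weakly stable matching. By Theorem 1 there is a dynamically stable matching, which must be that one. Let $y_j$ be the stand-in of the leader of $o_j$. This agent is matched if and only if $o_j$ waits. ∎

### C.2 Proof of Theorem 3

Consider a sentence

$$\Phi=Q_1x_1\cdots Q_\lambda x_\lambda\ G(x_1,\dots,x_\lambda),$$

where each $Q_\ell$ is $\exists$ or $\forall$, each $x_\ell$ ranges over $\{1,\dots,n\}$, and $G$ is a conjunction of disjunctions of statements "$x_\ell=x$". Let $\mathrm{val}(x_1,\dots,x_\ell)\in\{0,1\}$ be the truth value of the sentence that remains once the first $\ell$ variables are fixed.

**The waiting game.** At date 1 there are one or more *observers*. At date $\ell+1$, for $\ell=1,\dots,\lambda$, there is a *level-$\ell$ player* $(\ell,x,\beta)$ for each $x\le n$ and $\beta\in\{0,1\}$. Define the following functions of their choices.

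- The value $x$ is *open* at level $\ell$ if both $(\ell,x,0)$ and $(\ell,x,1)$ wait.
- The *query* $\hat x_\ell$ is the smallest open value at level $\ell$, or $n$ if none is open.
- For $\ell\le\lambda$, $R_\ell$ is the truth value of "$Q_\ell x$: player $(\ell,x,1)$ leaves".
- $R_{\lambda+1}=G(\hat x_1,\dots,\hat x_\lambda)$.

Using gates placed after date $\lambda+1$, arrange that:

- a waiting player $(\ell,x,\beta)$ loses if and only if $\hat x_\ell=x$ and $R_{\ell+1}=\beta$;
- a waiting observer loses if and only if $R_1=1$.

Each of these conditions is built from the choices by a bounded number of layers of AND, OR, and NOT. The economy therefore has $T=2\lambda+O(1)$ periods. It can be constructed in time polynomial in $n$, the length of $\Phi$, and the number of observers.

**Claim.** *Fix $\ell\le\lambda$ and arbitrary choices at all dates before that of level $\ell$. In every weakly stable continuation, $(\ell,x,\beta)$ leaves if and only if $\beta=\mathrm{val}(\hat x_1,\dots,\hat x_{\ell-1},x)$. Consequently, $R_\ell=\mathrm{val}(\hat x_1,\dots,\hat x_{\ell-1})$.*

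The proof is by downward induction on $\ell$. Whatever the level-$\ell$ players do, every weakly stable continuation has

$$R_{\ell+1}=\mathrm{val}(\hat x_1,\dots,\hat x_\ell).\tag{1}$$

This holds by definition if $\ell=\lambda$, and by the inductive hypothesis otherwise. The queries $\hat x_1,\dots,\hat x_{\ell-1}$ are fixed by the earlier choices.

Call $(\ell,x,\beta)$ *correct* if $\beta=\mathrm{val}(\hat x_1,\dots,\hat x_{\ell-1},x)$. By (1), an incorrect player who waits never loses. By (R2), all incorrect players wait.

Suppose some correct player also waits. Then some value is open, so $\hat x_\ell$ is open. The correct player with value $\hat x_\ell$ therefore waits and, by (1), loses. This contradicts (R1) and proves the Claim.

By the Claim for $\ell=1$, $R_1$ is the truth value of $\Phi$ whatever the observers do. By (R1) and (R2), every observer leaves if $\Phi$ is true and waits if $\Phi$ is false. All leaders' choices are now determined. As in the proof of Theorem 2, the weakly stable matching exists and is unique.

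**Part 1.** With $n=2$, deciding $\Phi$ is the quantified satisfiability problem, which is PSPACE-complete (Stockmeyer and Meyer, 1973). An observer matches with their suitor in period 1 if and only if $\Phi$ is true. Membership in PSPACE follows from Theorem 1.

**Part 2.** Use enough observers that the agents of all other players make up less than a fraction $\varepsilon$ of the economy. In the table in the proof of Lemma 3, each of the eleven agents has a different outcome in the first two rows. A prediction that is correct for a fraction $\frac12+\varepsilon$ of all agents is correct for a strict majority of the observers' agents. The row with which that majority agrees reveals whether $\Phi$ is true.

**Part 3.** Fix a large $T$. Choose $\lambda\ge T/3$ such that the construction fits in $T$ periods, and add empty periods at the start if needed. Given a 3-SAT instance on $v$ variables, split the variables into $\lambda$ blocks of size at most $\lceil v/\lambda\rceil$. Let $x_\ell$ encode the assignment to block $\ell$, so that $n=2^{\lceil v/\lambda\rceil}$, and make all quantifiers existential. Each clause is then a disjunction of statements "$x_\ell=x$".

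For large $v$, the construction time and the length $L$ are at most $2^{Cv/\lambda}$, where $C$ does not depend on $T$. An algorithm with running time $O(L^{cT})$ would solve 3-SAT in time $O(2^{Cv/\lambda}+2^{3Ccv})$. With $c=\gamma/(3C)$ and $T\ge 3C/\gamma$, this contradicts the hypothesis. ∎

**Remark 1.** Computing the value of an agent's worst conjecture is NP-hard for a fixed horizon. Given a 3-SAT instance, place at date 1 one player per variable, together with a player who loses exactly when the choices of the others satisfy the formula. Every profile of date-1 choices in which this player waits, followed by a dynamically stable continuation, is a conjecture for them. Their worst conjecture is thus worth less than $1$ if and only if the formula is satisfiable.

## Appendix D: Proof of Theorem 4

### D.1 An economy that simulates counters

A *controller* has finitely many counters $q_j\in\{0,1,2,\dots\}$, initially zero. At each step it observes which counters are zero and whether a designated chooser waits or leaves. As a function of these observations, it changes each $q_j$ by $\Delta_j\in\{-1,0,1\}$, with $\Delta_j\ge0$ when $q_j=0$, and decides whether to issue a *veto*.

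Divide time into *years* $n=0,1,\dots$ of 14 periods each. Counter $j$ is represented by the number of available side-$A$ agents of a type $\kappa_j$. There is also a side-$A$ filler type $\omega$. Arrivals in year $n$ are as follows.

*Periods 1–2.* A switch opens with the designated chooser $\rho_n$.

*Periods 3–13.* The agents of an economy from Theorem 2 arrive. Its input signals are the stand-in $\rho_n'$ and, for each $j$, the available agents of type $\kappa_j$. It has two output players for each counter $j$, of which exactly $1+\Delta_j$ wait. It has one more output player, who waits if and only if the controller issues a veto.

*Period 14.* The following agents arrive.

- For each output $o$ of counter $j$, a *target* on side $B$ with the list $c_o'\succ\kappa_j\succ\omega$.
- For the veto output $o$, a target on side $B$ with the list $c_o'\succ\rho_{n-1}\succ\omega$. This target is the prize of $\rho_{n-1}$.
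- For each agent $y$ among $\rho_{n-1}$ and the stand-ins of year $n$, a *sink* on side $B$ with the list $y\succ\omega$. Agent $y$ ranks this sink last.
- One agent of each type $\kappa_j$, and one agent of type $\omega$ for each target and sink.

The types $\kappa_j$ and $\omega$ are the same in all years. The type of any other agent is their role together with their year modulo 3. All lists refer to types, and agents of the same type give the same utility. In particular, the lists in year 0 refer to the type that $\rho_{-1}$ would have. There are finitely many types, and arrivals repeat every 42 periods.

Set $K=\delta^{-28}$. Each prize arrives at most 27 periods after its chooser, which gives (K1). The next agent of the prize's type arrives 42 periods after the prize, and $K\delta^{42}\le\delta$, which gives (K2).

Call a state at the start of year $n$ *regular* if the agents carried into it are all of the types $\kappa_j$ and $\omega$, except possibly for $\rho_{n-1}$. The initial state is regular, and every regular state is a switching state.

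**Lemma 4.** *Start from a regular state in year $n$, fix the choice of $\rho_n$, and take any weakly stable continuation. Then year $n+1$ starts in a regular state, with the counters updated as the controller prescribes. If $\rho_{n-1}$ waited, they win if and only if no veto is issued in year $n$.*

*Proof.* No agent carried into the year is acceptable to the year's suitors, so Lemma 2 applies to all of its switches. In period 13, neither $\rho_{n-1}$ nor $\rho_n$ has an acceptable partner available, so Lemma 1(b) applies. Lemma 3 and the analysis of the gates in Appendix C.1 therefore hold within the year. After period 13, no side-$B$ agent remains, no agent of type $\kappa_j$ has been matched during the year, and $c_o'$ is available exactly when output $o$ waited.

In period 14, the prize of $\rho_{n-1}$ arrives and $\rho_n$ has no acceptable partner available. By Lemma 1(b), the pairs formed are statically stable. This has the following consequences.

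- Each available $c_o'$ matches with its target, as they are each other's best available partners.
- This leaves $1-\Delta_j$ targets of counter $j$, while $q_j+1\ge1-\Delta_j$ agents of type $\kappa_j$ are available. Each of these targets matches with one of them, since otherwise it would block with an unmatched one. Thus $q_j+\Delta_j$ of them remain.
- If available, $\rho_{n-1}$ matches with the veto target exactly when no veto is issued.
- Every available stand-in, as well as $\rho_{n-1}$, is matched, since otherwise they would block with their sink.
- Every target and sink is matched, since otherwise it would block with an unmatched agent of type $\omega$.

The next state is therefore regular, with the stated counters. ∎

### D.2 The controller

Let $\phi_0,\phi_1,\dots$ be a standard enumeration of the partial computable functions. Every such function is computed by a machine with finitely many counters and finitely many instructions, each of which increments a counter, tests a counter for zero and decrements it if positive, or halts (Minsky, 1967).

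Fix such a machine $M$ with two halting instructions, $\mathrm{Halt}_0$ and $\mathrm{Halt}_1$, and the following property. Started with $e$ in counter 1 and all other counters zero, $M$ reaches $\mathrm{Halt}_\beta$ whenever $\phi_e(e)=\beta\in\{0,1\}$.

The controller uses the counters of $M$ and has finitely many *modes*: Ask, Skip, Test, and the instructions of $M$. Each mode other than Ask has its own counter, equal to $1$ in that mode and $0$ otherwise. The initial mode is thus Ask. The rules for year $n$ are:

| Mode | If $\rho_n$ leaves | If $\rho_n$ waits | Veto |
|---|---|---|---|
| Ask | go to Skip | go to Test | always |
| Skip | add 1 to $q_1$, go to Ask | add 1 to $q_1$, go to Ask | always |
| Test | add 1 to $q_1$, go to Ask | go to the first instruction of $M$ | iff $\rho_n$ waits |
| non-halting instruction | execute it | execute it | iff $\rho_n$ leaves |
| $\mathrm{Halt}_\beta$ | stay | stay | iff $\beta=0$ |

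On observations that correspond to no mode, the controller does nothing.

*Step 1.* Suppose $\phi_e(e)=\beta\in\{0,1\}$. Consider a regular state in year $n$ that encodes a configuration in the run of $M$ on $e$. I claim that, in every weakly stable matching from this state, a veto is issued in year $n$ if and only if $\beta=0$.

The proof is by backward induction along the run. At the halting configuration, the claim follows from the table. At an earlier configuration, year $n+1$ starts at the next configuration. By the inductive hypothesis and Lemma 4, a waiting $\rho_n$ wins if and only if $\beta=1$. By Lemma 2, $\rho_n$ waits if and only if $\beta=1$. The table then gives the claim.

*Step 2.* Continue to suppose $\phi_e(e)=\beta$, and consider regular states with $q_1=e$ and the other counters of $M$ at zero. In mode Test, waiting starts the run of $M$ on $e$. By Step 1 and Lemmas 2 and 4, the designated chooser waits if and only if $\beta=1$. So a veto is issued in mode Test if and only if $\beta=1$. In mode Ask, waiting leads to mode Test. Hence the designated chooser in mode Ask waits if and only if $\beta=0$.

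*Step 3.* Let $m$ be weakly stable from the initial state. I claim that, for every $e$, year $2e$ starts in mode Ask with $q_1=e$ and all other counters zero, whether or not $M$ halts on any input.

This holds for $e=0$. Suppose it holds for $e$. If $\rho_{2e}$ leaves, the next year is in mode Skip, and the claim holds for $e+1$. If $\rho_{2e}$ waits, the next year is in mode Test. By Lemma 2(b), $\rho_{2e}$ wins, so no veto is issued in that year. Thus $\rho_{2e+1}$ leaves, and the claim again holds for $e+1$.

*Step 4.* Let $\chi(e)=1$ if $\rho_{2e}$ waits under $m$, and $\chi(e)=0$ otherwise. By Steps 2 and 3, $\chi(e)=1-\phi_e(e)$ whenever $\phi_e(e)\in\{0,1\}$. If $m$ were computable, then $\chi=\phi_e$ for some $e$, and so $\chi(e)=1-\chi(e)$. Hence no weakly stable matching is computable.

### D.3 Existence

It remains to check, by a compactness argument, that the economy has a dynamically stable matching. Let $\mathcal D^T(s)$ be the set of dynamically stable matchings from $s$ in the economy truncated at $T$, regarded as matchings that form no pairs after $T$. By Theorem 1, this set is nonempty whenever $s$ is in a period $t\le T$.

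Say that a sequence of matchings converges if the pairs formed in each period are eventually constant. Each period has finitely many possible sets of pairs, so every sequence has a convergent subsequence. Payoffs converge along with matchings, because utilities are bounded and $\delta<1$.

Let $\Sigma(s)$ be the set of limits of sequences $m_i\in\mathcal D^{T_i}(s)$ with $T_i\to\infty$. It is nonempty. Take $m=\lim m_i\in\Sigma(s)$. For large $i$, $m_i$ and $m$ form the same pairs at $s$, and the continuations of $m_i$ converge to that of $m$. This gives (S1). A pair blocking $m$ would block $m_i$ for large $i$, which gives (S2).

For (S3), fix an available agent $k$. In each truncated economy, take a conjecture $\bar m_i$ for $k$ with $U_k(m_i)\ge U_k(\bar m_i)$. Along a subsequence, $\bar m_i$ converges to some $\bar m$. The current pairs of $\bar m$ are those of $\bar m_i$ for large $i$, and its continuation belongs to $\Sigma$. So $\bar m$ is a conjecture for $k$ relative to $\Sigma$, and $U_k(m)\ge U_k(\bar m)$.

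Thus $\Sigma$ is self-enforcing, and $\emptyset\ne\Sigma(s)\subseteq\mathcal D(s)$ for every state $s$. ∎
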